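\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cinfty}{\mathcal{C}^{\infty}}
\newcommand{\U}{\mathcal{U}(\mathfrak{g})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\title{\textbf{Twist Star Products on Surfaces and Line Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

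\section*{Summary of this Paper}

We give a short proof of the theorem of Bieliavsky, Esposito, Waldmann and
Weber that a Drinfel'd twist cannot quantize a symplectic structure on the
$2$-sphere or on a pretzel surface of genus $g>1$. The existing proof treats
the two cases separately, by theorems of Onishchik and Mostow on compact
homogeneous spaces. Here one argument covers both. A twist produces a
transitive Lie algebra of vector fields with a non-zero abelian ideal, and
this ideal produces a line field on the surface. Hence the Euler
characteristic vanishes.

\section{Introduction}

\subsection*{Deformation Quantization}

In deformation quantization \cite{BFFLS} one passes from classical to quantum
observables by changing their multiplication. A \emph{star product} on a
Poisson manifold $M$ is an associative $\R[[\hbar]]$-bilinear product
\[
f\star f'=ff'+\hbar C_1(f,f')+\hbar^2C_2(f,f')+\cdots
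\]
on $\Cinfty(M)[[\hbar]]$, with unit $1$ and bidifferential operators $C_k$,
such that $C_1(f,f')-C_1(f',f)$ is the Poisson bracket $\{f,f'\}$. If this
bracket comes from a symplectic form $\omega$, one says that $\star$
\emph{deforms} $\omega$. Every symplectic form is deformed by some star
product, for instance by the one of Fedosov \cite{Fedosov}.

\subsection*{Drinfel'd Twists}

The Weyl-Moyal product on the torus is built from two commuting vector
fields. Drinfel'd's twists \cite{Drinfeld} extend this construction to other
Lie algebras of vector fields, and the products obtained in this way are
called \emph{twist star products} (see Definition~\ref{DefTwistStar}). The
following result is the main theorem of Weber's thesis \cite{Weber}. It also
appears in his joint paper \cite{BEWW} with Bieliavsky, Esposito and Waldmann.

\begin{maintheorem}
Let $M$ be the $2$-sphere or a pretzel surface $\mathrm{T}(g)$, i.e.\ a
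closed connected orientable surface, of genus $g>1$. Let $\omega$ be any
symplectic form on $M$. Then no star product deforming $\omega$ is a twist
star product.
\end{maintheorem}

The proof in \cite{Weber,BEWW} extracts a symplectic Lie algebra from the
twist and integrates it, by Palais' theorem, to a transitive group action.
For $g>1$ this contradicts Mostow's theorem that compact homogeneous spaces
have non-negative Euler characteristic \cite{Mostow}. For the sphere it
contradicts Onishchik's theorem that connected groups acting transitively and
effectively on $\mathbb{S}^2$ are semisimple \cite{Onishchik}. Later D'Andrea
and Weber \cite{DW} used Morita equivalence to exclude twists of those Lie
algebras whose group acts on a complex line bundle with non-zero Chern class.
Another possible route is to combine Boucetta's flat connection of an
$r$-matrix \cite{Boucetta} with Milnor's inequality for flat plane bundles
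\cite{MilnorFlat}.

Our proof uses none of these results. It involves no Lie group, no
classification and no distinction between the genera. Besides basic calculus
on manifolds we quote two textbook facts.

\begin{enumerate}
\item \emph{Poincar\'e-Hopf} \cite[\S6]{MilnorTop}: a closed manifold with a
nowhere vanishing vector field has Euler characteristic $0$.
\item \emph{Cartan's criterion} \cite[Chapter~I, \S6, Theorem~1]{Bourbaki}:
if a finite-dimensional real Lie algebra has no non-zero abelian ideal, then
its Killing form is non-degenerate.
\end{enumerate}

The passage from a twist to a symplectic Lie algebra is due to Drinfel'd, and
the idea of playing it off against semisimplicity is taken from
\cite{Weber,BEWW}. We reprove what we need of both. Our contribution is to
replace the whole theory of homogeneous spaces in that argument by the line
field of an abelian ideal, and to shorten the algebraic part by letting the
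twist act on $M\times M\times M$.

\subsection*{Outlook}

Dimension two enters the proof only through Theorem~\ref{ThmLineField}. On a
closed connected symplectic manifold of any dimension, the other steps show
that a twist star product yields a non-zero subbundle of the tangent bundle
spanned by commuting vector fields. This may be a source of further
obstructions.

\subsection*{Organization}

Section~\ref{SecGeometry} constructs the line field.
Section~\ref{SecAlgebra} finds an abelian ideal in the Lie algebra of an
$r$-matrix, and Section~\ref{SecTwist} obtains an $r$-matrix of vector fields
from a twist. Section~\ref{SecObstruction} concludes the proof and discusses
examples. As in the definitions of \cite{Weber}, Lie algebras, twists and
functions are real. Manifolds have no boundary.

\section{Transitive Lie Algebras and Line Fields}\label{SecGeometry}

For a vector space $\mathfrak{a}$ of vector fields on $M$ and a point $p$, put
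$\mathfrak{a}(p)=\{Y(p)\mid Y\in\mathfrak{a}\}$. We call $\dim\mathfrak{a}(p)$
the \emph{rank} of $\mathfrak{a}$ at $p$, and we call $\mathfrak{a}$
\emph{transitive} if $\mathfrak{a}(p)=T_pM$ for all $p$.

\begin{lemma}\label{LemRank}
Let $\mathfrak{h}$ and $\mathfrak{a}$ be finite-dimensional spaces of vector
fields on a compact connected manifold $M$. If $\mathfrak{h}$ is transitive
and $[\mathfrak{h},\mathfrak{a}]\subseteq\mathfrak{a}$, then $\mathfrak{a}$
has constant rank.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $X\in\mathfrak{h}$. For $Y\in\mathfrak{a}$ put
$Y_t=e^{-t\ad X}Y\in\mathfrak{a}$. Then
\[
\tfrac{\mathrm{d}}{\mathrm{d}t}\varphi_t^*Y_t
=\varphi_t^*\big([X,Y_t]-[X,Y_t]\big)=0,
\]
so $(\varphi_t)_*Y=Y_t$. Thus $(\varphi_t)_*\mathfrak{a}=\mathfrak{a}$, and
the rank of $\mathfrak{a}$ is constant along the flow.

Given $p$, choose elements of $\mathfrak{h}$ whose values at $p$ form a basis
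of $T_pM$, with flows $\varphi^1,\ldots,\varphi^d$. By the inverse function
theorem the points $\varphi^1_{t_1}\circ\cdots\circ\varphi^d_{t_d}(p)$ fill a
neighbourhood of $p$. So the rank is locally constant, hence constant.
\end{proof}

The next statement also follows from Lima's theorem on common zeros of
commuting vector fields \cite{Lima}, and line fields tangent to orbits are a
familiar tool in that subject, c.f.\ \cite{HW}. Transitivity allows a direct
proof.

\begin{theorem}\label{ThmLineField}
Let $\mathfrak{h}$ be a finite-dimensional transitive Lie algebra of vector
fields on a compact connected surface $M$. If $\mathfrak{h}$ has a non-zero
abelian ideal $\mathfrak{a}$, then $\chi(M)=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemRank} the rank of $\mathfrak{a}$ is constant, so it is $1$
or $2$. If it is $2$, then $\mathfrak{a}$ is itself transitive. Choose
$0\neq Y\in\mathfrak{a}$. Since $[\mathfrak{a},\R Y]=0$, the same lemma shows
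that $\R Y$ has constant rank $1$.

In both cases some space of vector fields has constant rank $1$, so it spans
a smooth line field. With respect to a Riemannian metric, the unit vectors of
this line field form a double cover $\widetilde{M}$ of $M$, which carries a
tautological vector field without zeros. Hence
$2\chi(M)=\chi(\widetilde{M})=0$.
\end{proof}

\section{$r$-Matrices and Abelian Ideals}\label{SecAlgebra}

Both statements of this section are classical. For the first see
\cite{Drinfeld} and \cite[Section~3.5]{ES}. For the second see \cite{Chu} and
\cite[Proposition~5.2]{ES}; its proof below is a standard trace computation.

Let $V$ be a vector space of any dimension and let $r\in V\otimes V$ be
skew-symmetric. We always write
\[
r=\sum_{i=1}^nX_i\otimes Y_i
\]
with $n$ minimal. Then the $X_i$ are linearly independent, and so are the
$Y_i$. The $X_i$ span the contractions of $r$ with linear forms in the second
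factor, and the $Y_i$ span those in the first factor. By skew-symmetry the
two families are therefore bases of the same space $\mathfrak{h}\subseteq V$,
the \emph{support} of $r$.

\begin{definition}[$r$-Matrix]
If $V$ is a Lie algebra, $r$ is an \emph{$r$-matrix} if it satisfies the
classical Yang-Baxter equation
\begin{equation}\label{CYB}
\sum_{i,j}\Big([X_i,X_j]\otimes Y_i\otimes Y_j
+Y_j\otimes[X_i,X_j]\otimes Y_i
+Y_i\otimes Y_j\otimes[X_i,X_j]\Big)=0.
\end{equation}
\end{definition}

\begin{lemma}\label{LemSupport}
The support $\mathfrak{h}$ of an $r$-matrix is a Lie subalgebra of $V$. It is
\emph{symplectic}, i.e.\ it carries a non-degenerate skew-symmetric bilinear
form $\Omega$ with
\begin{equation}\label{Cocycle}
\Omega(X,[Y,Z])+\Omega(Y,[Z,X])+\Omega(Z,[X,Y])=0.
\end{equation}
\end{lemma}

\begin{proof}
Apply the projection $V\to V/\mathfrak{h}$ to the first tensor factor of
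Eq.~\eqref{CYB}. Only the first term survives. As the $Y_i\otimes Y_j$ are
linearly independent, $[X_i,X_j]\in\mathfrak{h}$ for all $i,j$.

Define $\Omega$ by $\Omega(X_i,Y_j)=\delta_{ij}$. In the basis $(X_i)$ its
matrix is the inverse transpose of the matrix of $r$, so $\Omega$ is
non-degenerate and skew-symmetric. Applying
$\Omega(X_a,\cdot)\otimes\Omega(X_b,\cdot)\otimes\Omega(X_c,\cdot)$ to
Eq.~\eqref{CYB} gives Eq.~\eqref{Cocycle} for $X_a,X_b,X_c$.
\end{proof}

\begin{proposition}\label{PropIdeal}
A finite-dimensional symplectic Lie algebra $\mathfrak{h}\neq0$ has a
non-zero abelian ideal.
\end{proposition}

\begin{proof}
Otherwise the Killing form $\kappa(X,Y)=\tr(\ad X\ad Y)$ is non-degenerate,
and $\Omega(X,Y)=\kappa(DX,Y)$ for an invertible linear map $D$. By the
invariance of $\kappa$ and the skew-symmetry of $\Omega$, Eq.~\eqref{Cocycle}
reads
\[
\kappa\big([DX,Y]+[X,DY]-D[X,Y],Z\big)=0.
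\]
So $D$ is a derivation, i.e.\ $\ad(DX)=[D,\ad X]$. Given $X$ and $Y$, write
$[X,Y]=DW$. Then
\[
\Omega(X,Y)=\tr\big([D,\ad X]\ad Y\big)=\tr\big(D\ad[X,Y]\big)
=\tr\big(D\,[D,\ad W]\big)=0.
\]
Thus $\Omega=0$, a contradiction.
\end{proof}

\section{Twist Deformation}\label{SecTwist}

Let $\mathfrak{g}$ be a real Lie algebra of any dimension. Denote by $\Delta$
and $\epsilon$ the coproduct and counit of its universal enveloping algebra
$\U$, and by $\mathrm{m}$ the pointwise product of functions.

\begin{definition}[Twist Star Product]\label{DefTwistStar}
A \emph{twist} is an element $\F\in(\U\otimes\U)[[\hbar]]$ such that
\begin{enumerate}
\item $(\F\otimes1)\cdot(\Delta\otimes\mathrm{id})\F
=(1\otimes\F)\cdot(\mathrm{id}\otimes\Delta)\F$,
\item $(\epsilon\otimes\mathrm{id})\F=(\mathrm{id}\otimes\epsilon)\F=1$,
\item $\F=1\otimes1$ modulo $\hbar$.
\end{enumerate}
A \emph{twist star product} on $M$ is a star product of the form
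\begin{equation}\label{TwistStar}
f\star f'=\mathrm{m}\big(\F^{-1}\rhd(f\otimes f')\big),
\end{equation}
where $\F$ is a twist for some $\mathfrak{g}$, and $\rhd$ is an
$\R[[\hbar]]$-bilinear action making $\Cinfty(M)[[\hbar]]$ a left
$\U[[\hbar]]$-module algebra.
\end{definition}

Drinfel'd \cite{Drinfeld} obtains the classical Yang-Baxter equation from a
twist by viewing the twist as an invariant star product on a Lie group. We
use $M\times M\times M$ in place of the group, which directly gives an
$r$-matrix of vector fields.

\begin{proposition}\label{PropTwist}
If a Poisson manifold $M$ has a twist star product, then there is an
$r$-matrix $r=\sum_iX_i\otimes Y_i$ in the Lie algebra of vector fields on
$M$ such that
\begin{equation}\label{Bracket}
\{f,f'\}=\sum_i(X_if)(Y_if').
\end{equation}
\end{proposition}

\begin{proof}
Write $J=\F^{-1}=1\otimes1+\hbar J_1+\cdots$ and
$\rho=J_1-\sigma(J_1)$, where $\sigma$ flips the tensor factors. By
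Eq.~\eqref{TwistStar} we have $\{f,f'\}=\mathrm{m}(\rho\rhd(f\otimes f'))$.
This formula involves the action only modulo $\hbar$. From now on $\rhd$
denotes this reduced action on $\Cinfty(M)$, in which $\mathfrak{g}$ acts by
derivations, i.e.\ by vector fields. Let $r=\sum_iX_i\otimes Y_i$ be the
image of $\rho$ in $\End(\Cinfty(M))^{\otimes2}$, written as in
Section~\ref{SecAlgebra}. It is skew-symmetric and satisfies
Eq.~\eqref{Bracket}. We have to show that its support consists of vector
fields and that Eq.~\eqref{CYB} holds.

Let $\mathfrak{g}$ act diagonally on $N=M\times M\times M$. Then
Eq.~\eqref{TwistStar} also defines a product on $\Cinfty(N)[[\hbar]]$. The
products $(a\star b)\star c$ and $a\star(b\star c)$ arise by applying
\[
(\Delta\otimes\mathrm{id})J\cdot(J\otimes1)
\qquad\text{and}\qquad
(\mathrm{id}\otimes\Delta)J\cdot(1\otimes J)
\]
to $a\otimes b\otimes c$ and multiplying the three factors. These two
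elements agree by the inverse of condition \textit{i.)}, so the product is
associative. Its commutator therefore obeys the Leibniz rule and the Jacobi
identity. Taking lowest orders in $\hbar$, we see that
$\{a,b\}=\mathrm{m}(\rho\rhd(a\otimes b))$ is a Poisson bracket on $N$.

Let $f^{(k)}$ be the pull-back of $f\in\Cinfty(M)$ from the $k$-th factor of
$N$. Pull-back commutes with the action, so for all $k,l$
\begin{equation}\label{Mixed}
\{f^{(k)},f'^{(l)}\}=\sum_i(X_if)^{(k)}(Y_if')^{(l)}.
\end{equation}
Take $k=1$ and $l=2$. The Leibniz rule in the first argument gives, for all
$f_1,f_2\in\Cinfty(M)$ and $p\in M$,
\[
\sum_i\big(X_i(f_1f_2)-f_1X_if_2-f_2X_if_1\big)(p)\;Y_i=0.
\]
The $Y_i$ are linearly independent, so every $X_i$ is a derivation. Thus the
support of $r$ consists of vector fields.

Finally, Eq.~\eqref{Mixed}, the Leibniz rule and the skew-symmetry of $r$
show that $\{\{f_1^{(1)},f_2^{(2)}\},f_3^{(3)}\}$ is obtained by applying
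\[
T=\sum_{i,j}\big(X_jX_i\otimes Y_i\otimes Y_j
-Y_i\otimes X_jX_i\otimes Y_j\big)
\]
to the function $f_1\otimes f_2\otimes f_3$ on $N$. By the Jacobi identity,
the sum of the three cyclic permutations of $T$ annihilates all such
functions. This sum is then the zero tensor, because the linear forms
$A\mapsto(Af)(p)$ separate the elements of $\End(\Cinfty(M))$. After
exchanging $i$ and $j$, the second term of $T$ is a cyclic permutation of
$-\sum_{i,j}X_iX_j\otimes Y_i\otimes Y_j$. So the vanishing sum is the cyclic
sum of $-\sum_{i,j}[X_i,X_j]\otimes Y_i\otimes Y_j$, which is
Eq.~\eqref{CYB}.
\end{proof}

\section{Obstructions and Examples}\label{SecObstruction}

We first combine the three preceding sections. The examples that follow are
not part of the proof.

\subsection{The $2$-Sphere and the higher Pretzel Surfaces}

\begin{theorem}\label{ThmFinal}
Let $(M,\omega)$ be a compact connected symplectic surface. If a twist star
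product deforms $\omega$, then $\chi(M)=0$.
\end{theorem}

\begin{proof}
Let $\mathfrak{h}$ be the support of the $r$-matrix of
Proposition~\ref{PropTwist}. By Lemma~\ref{LemSupport} it is a
finite-dimensional symplectic Lie algebra of vector fields. By
Eq.~\eqref{Bracket}, the value at $p$ of each Hamiltonian vector field
$\{f,\cdot\}=\sum_i(X_if)Y_i$ lies in $\mathfrak{h}(p)$. These values fill
$T_pM$, since the bracket is symplectic. So $\mathfrak{h}$ is transitive, and
in particular non-zero. It has a non-zero abelian ideal by
Proposition~\ref{PropIdeal}, and Theorem~\ref{ThmLineField} gives
$\chi(M)=0$.
\end{proof}

Since $\chi(\mathbb{S}^2)=2$ and $\chi(\mathrm{T}(g))=2-2g$, this proves the
Main Theorem.

\begin{remark}
The Jacobi identity on $M$ itself would not have sufficed. Let $K_1,K_2,K_3$
be the gradients of the coordinate functions on the unit sphere, and let
$L_i$ be $K_i$ turned by a right angle. The tensor
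$\frac12\sum_i(K_i\otimes L_i-L_i\otimes K_i)$ induces the standard
symplectic bracket via Eq.~\eqref{Bracket}, and its support is the simple Lie
algebra $\mathfrak{so}(1,3)$.
\end{remark}

\subsection{The $2$-Torus}

The torus is a true exception, as is well known. For the coordinate vector
fields $\partial_1,\partial_2$ of $\R^2/\mathbb{Z}^2$, the element
$\F=\exp(-\hbar\,\partial_1\otimes\partial_2)$ is a twist. Its star product
deforms the bracket $\partial_1f\,\partial_2f'-\partial_2f\,\partial_1f'$.

\begin{remark}
The same formula shows that the Main Theorem fails if complex vector fields
are admitted. Give $\mathrm{T}(g)$, $g>1$, a complex structure and choose
holomorphic $1$-forms $\alpha,\beta$ without common zero. This is possible
because the canonical system has no base point. The closed forms
$\eta_1=\alpha+\bar\beta$ and $\eta_2=\bar\alpha-\beta$ satisfy
\[
\mathrm{i}\,\eta_1\wedge\eta_2
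=\mathrm{i}\,(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta),
\]
and the right-hand side is a real symplectic form $\omega$. The dual frame
$Z_1,Z_2$ of $\eta_1,\eta_2$ consists of commuting complex vector fields, and
$Z_1\wedge Z_2$ is a non-zero constant multiple of the Poisson bivector of
$\omega$. Hence, for a suitable $c\in\mathbb{C}$, the twist
$\exp(-c\hbar\,Z_1\otimes Z_2)$ deforms $\omega$ on complex-valued functions.
\end{remark}

\end{document}
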